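\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\de}{\,\mathrm d}
\newcommand{\RL}{\mathrm L}
\newcommand{\RH}{\mathrm H}
\newcommand{\RC}{\mathrm C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\erfc}{erfc}

\title[Sharp growth of heat semigroups]
{Sharp growth of Dirichlet heat semigroups via perforation}
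\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the Dirichlet spectrum of an open subset of $\R^d$ starts at $1$, its heat
semigroup has norm at most $C(1+t)^{d/4}e^{-t}$ on $\RL^\infty$. This bound is
due to Vogt, after work of Simon and Ouhabaz, and its sharpness was left open. In
every dimension $d\ge2$ we construct a single smooth domain on which it is
attained, up to a constant, at all times. The same domain saturates the
corresponding bound on every $\RL^p$. It is obtained by turning a potential into
small holes, one shell at a time, without moving the bottom of the spectrum.

At a fixed point the bound can always be improved. We show that the normalised
survival probability of Brownian motion is square summable over dyadic time
scales, and that no smaller class of sequences will do. We also determine the
exact exponential rate of the largest survival probability as the dimension tends
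to infinity.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Dirichlet heat semigroup}

Let $\Omega\subset\R^d$ be open and let $V\ge0$ be a bounded measurable function.
We study the operator $H=-\Delta+V$ on $\Omega$ with Dirichlet boundary
conditions. Denote by $\lambda(H)$ the bottom of its spectrum and by $p_t(x,y)$
its heat kernel, and set
\[
  u_H(t,x):=\int_\Omega p_t(x,y)\de y,\qquad\text{so that}\qquad
  \norm{e^{-tH}}_{\infty\to\infty}=\sup_{x\in\Omega}u_H(t,x).
\]
When $V=0$ we write $-\Delta_\Omega$, $\lambda(\Omega)$ and $u_\Omega$. In that
case $u_\Omega(t,x)=\PP_x(\tau_\Omega>t)$, where $\tau_\Omega$ is the exit time
of the Brownian motion generated by $\Delta$. If $\lambda(H)>0$, a dilation
reduces matters to $\lambda(H)=1$. The norm of $e^{-tH}$ on $\RL^2$ is then
$e^{-t}$, and one asks how much larger it can be on $\RL^\infty$.

This problem goes back to Simon~\cite{S1}, who bounded the ratio of the two norms
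by $C(1+t)^{d/2}$ for a class of Schr\"odinger operators. Ouhabaz~\cite{O}
lowered the bound to $C(1+t\log t)^{d/4}$. Vogt~\cite[Theorem 1.1]{V} removed the
logarithm: if $\lambda(H)=1$, then
\begin{equation}\label{eq:vogt}
  \norm{e^{-tH}}_{\infty\to\infty}\le C_d\,(1+t)^{d/4}e^{-t}.
\end{equation}
Whether the exponent $d/4$ is sharp for $d\ne4$ is raised in
\cite[Remark 1.2]{V}. For $d=4$, the example quoted there falls short of
\eqref{eq:vogt} by a logarithm.

Our first theorem shows that nothing can be gained in \eqref{eq:vogt}, even
without a potential. We call \emph{perforated space} the complement in $\R^d$ of
a locally finite family of pairwise disjoint closed balls. For $d\ge2$ this is a
connected open set with smooth boundary.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a perforated space $\Omega\subset\R^d$ with
$\lambda(\Omega)=1$ such that, for all $t\ge0$ and all $p\in[1,\infty]$,
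\begin{equation}\label{eq:main}
  c_d\,(1+t)^{\frac d2\left|\frac12-\frac1p\right|}
  \le e^t\norm{e^{t\Delta_\Omega}}_{p\to p}
  \le C_d\,(1+t)^{\frac d2\left|\frac12-\frac1p\right|}.
\end{equation}
For every $d\ge1$, the same holds for an operator $-\Delta+V$ on $\R^d$ with $V$
smooth, positive and bounded.
\end{theorem}

\begin{cor}\label{cor:moments}
For this domain and $1/2\le s<1$,
\[
  c_d(1-s)^{-1-d/4}\le\sup_{x\in\Omega}\EE_x\big[e^{s\tau_\Omega}\big]
  \le C_d(1-s)^{-1-d/4}.
\]
\end{cor}

We first build a potential and then replace it by holes. That small Dirichlet
holes act as a potential is classical, see Cioranescu--Murat~\cite{CM} and Dal
Maso--Mosco~\cite{DM}. We choose the radii cell by cell to match a variable
density, as Girouard--Lagac\'e~\cite{GL} do for the Steklov problem. Perforations
were used by van den Berg~\cite{vdB} and Henrot--Lucardesi--Philippin~\cite{HLP}
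to make the mean exit time as \emph{small} as $\lambda(\Omega)$ allows.

The usual convergence theorems are not sufficient here, because they only control
bounded intervals of time. An error in the bottom of the spectrum, however small,
eventually outweighs any power of $t$. We therefore perforate one spherical shell
at a time and carry along an exact positive solution of $H\Phi=\Phi$. The error
made in each shell is absorbed into the potential that remains outside it.

\begin{remark}
The earlier lower bounds known to us concern Schr\"odinger operators with
decaying potentials. Simon~\cite{S2} found the growth $t/\log t$ in dimension
four, and Davies--Simon~\cite{DS} obtained the exponents below $(d-2)/4$.
Ioku--Ishige--Yanagida~\cite{IIY} computed exact rates for radial potentials with
inverse square decay when $d\ge3$. To our understanding, the critical operators
in their class already give every exponent strictly below $d/4$. What is new in
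Theorem~\ref{thm:main} is the endpoint, with no loss, and its realisation by a
Dirichlet Laplacian. Corollary~\ref{cor:decay} below shows that no decaying
potential reaches the endpoint.
\end{remark}

\subsection{Survival from a fixed point}

In Theorem~\ref{thm:main}, the points at which $u_\Omega(t,\cdot)$ is large
escape to infinity with $t$. This is unavoidable, and the next theorem says
exactly how much is lost at a fixed point. Set
\[
  I_j:=[4^j,4^{j+1}],\qquad j\ge0.
\]

\begin{theorem}\label{thm:point}
There are $c_d,C_d>0$ with the following properties.
\begin{enumerate}
\item For every $H=-\Delta+V$ as above with $\lambda(H)=1$ and every
$x\in\Omega$,
\[
  \sum_{j\ge0}\ \sup_{t\in I_j}\big(t^{-d/4}e^t\,u_H(t,x)\big)^2\le C_d.
\]
\item Let $d\ge2$ and let $a_j\ge0$ satisfy $\sum_ja_j^2\le1$. There is a
perforated space $\Omega\ni0$ with $\lambda(\Omega)=1$ such that
\[
  t^{-d/4}e^t\,u_\Omega(t,0)\ge c_d\,a_j
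  \qquad\text{for all } j\ge0,\ t\in I_j.
\]
\end{enumerate}
\end{theorem}

Part (1) strengthens \eqref{eq:vogt}, which only says that the terms of the
series are bounded. Since $\log t$ is comparable to $j$ on $I_j$ for $j\ge1$, the
following is immediate.

\begin{cor}
If $\lambda(\Omega)=1$, then $\PP_x(\tau_\Omega>t)=o(t^{d/4}e^{-t})$ for every
$x\in\Omega$. For $d\ge2$, there are $\Omega$ and $x$ with $\lambda(\Omega)=1$
and
\[
  \liminf_{t\to\infty}\ t^{-d/4}(\log t)^{\beta}e^t\,\PP_x(\tau_\Omega>t)>0
\]
if and only if $\beta>1/2$.
\end{cor}

The estimate behind part (1) also applies to decaying potentials, which in our
normalisation tend to $1$ at infinity.

\begin{cor}\label{cor:decay}
Let $\Omega=\R^d$, $\lambda(H)=1$ and $\liminf_{|x|\to\infty}V(x)\ge1$. Then
$\norm{e^{-tH}}_{\infty\to\infty}=o(t^{d/4}e^{-t})$.
\end{cor}

\subsection{Large dimensions}

Consider the largest survival probability
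\[
  S_d(t):=\sup\{u_\Omega(t,x):\ \Omega\subset\R^d\text{ open},\
  \lambda(\Omega)=1,\ x\in\Omega\}.
\]
Theorem~\ref{thm:main} determines $S_d$ up to factors depending on $d$. To follow
the dependence on the dimension we use \cite[Theorem 2.1]{V}, which states that
\begin{equation}\label{eq:vogt2}
  S_d(t)\le2^{1/4}\Big(\frac{1+y}{2y}\Big)^{d/2}e^{-(1-y^2)t}
  \qquad\text{for all } y\in(0,1].
\end{equation}
This bound becomes effective when $t/d$ exceeds $1/8$.
Ba\~nuelos--Mariano--Wang~\cite{BMW} refined its constant and used it to find the
leading order of the moments of $\tau_\Omega$ as $d\to\infty$. Beyond the
threshold, we show that it is exact on the exponential scale.

\begin{theorem}\label{thm:dim}
Let $\theta>1/8$, and let $y\in(0,1)$ solve $4\theta y^2(1+y)=1$. Then
\[
  \lim_{d\to\infty}\frac1d\log S_d(\theta d)
  =\frac12\log\frac{1+y}{2y}-(1-y^2)\theta.
\]
\end{theorem}

We do not determine the best constant in \eqref{eq:vogt} in a fixed dimension.

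\subsection*{Plan of the paper}

Section~\ref{sec:perf} explains how to exchange a potential for holes while
keeping a positive solution. In Section~\ref{sec:upper} we prove a square
function estimate, which gives Theorem~\ref{thm:point}(1) and
Corollary~\ref{cor:decay}. Section~\ref{sec:model} introduces radial model
potentials and bounds their heat kernels from below. In Section~\ref{sec:limit}
we perforate these models and obtain Theorems~\ref{thm:main} and
\ref{thm:point}(2). Theorem~\ref{thm:dim} is proved in Section~\ref{sec:dim}.

\section{The perforation construction}\label{sec:perf}

\subsection{Notation}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on
$d$. We write $B(x,r)$ for open balls and $B_r=B(0,r)$. Functions are extended by
zero, so that all semigroups and resolvents act on $\RL^2(\R^d)$. For an open set
$U$, we denote by $H_U$ the operator $-\Delta+V$ on $\Omega\cap U$ with Dirichlet
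conditions. The Feynman--Kac formula reads
\begin{equation}\label{eq:FK}
  e^{-tH}f(x)=\EE_x\Big[e^{-\int_0^tV(X_s)\de s}f(X_t);\ \tau_\Omega>t\Big].
\end{equation}
In particular $p_t$ increases with $\Omega$ and is at most the free heat kernel.

If $\Phi>0$ solves $(-\Delta+V)\Phi=\Phi$ in $\Omega$, then for
$f\in\RC_c^\infty(\Omega)$
\begin{equation}\label{eq:jacobi}
  \int|\nabla f|^2+(V-1)f^2=\int\Phi^2\,|\nabla(f/\Phi)|^2,
\end{equation}
and so $\lambda(H)\ge1$. If $\Omega$ is connected and unbounded and $U$ is a ball
meeting it, then
\begin{equation}\label{eq:strict}
  \lambda(H_U)>\lambda(H).
\end{equation}
Otherwise a nonnegative first eigenfunction of $H_U$ would minimise the Rayleigh
quotient of $H$ and vanish on an open subset of $\Omega$, against the strong
maximum principle.

\subsection{Replacing a potential by holes}

In the rest of this section $d\ge2$. Let $D$ be a bounded open set and let
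$W\ge0$ be continuous on $\overline D$. We recall the argument of \cite{CM} in
the form that we need.

\begin{lemma}\label{lem:corrector}
There are finite unions $T^\eps\subset D$ of disjoint closed balls, and Lipschitz
functions $\chi^\eps:\R^d\to[0,1]$ vanishing on $T^\eps$, with the following
properties. As $\eps\to0$, $1-\chi^\eps$ tends to $0$ in $\RL^2$ and weakly in
$\RH^1(\R^d)$. Moreover, if $f^\eps\rightharpoonup f$ in $\RH^1(\R^d)$ and
$f^\eps=0$ on $T^\eps$, then
\[
  \int\nabla\chi^\eps\cdot\nabla f^\eps\longrightarrow\int_DWf.
\]
\end{lemma}

\begin{proof}
Consider the closed cubes $Q_z\subset D$ of side $\eps$ with centres
$z\in\eps\mathbb Z^d$ such that $W(z)>0$. As $d\ge2$, the capacity of $B(z,r)$
relative to $B(z,\eps/3)$ increases from $0$ to $\infty$ on $0<r<\eps/3$. Choose
$r_z$ so that it equals $W(z)\eps^d$, and let $T^\eps$ be the union of the balls
$\overline{B(z,r_z)}$. Let $\chi^\eps$ be $0$ on $T^\eps$, $1$ outside the balls
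$B(z,\eps/3)$, and harmonic in between. Then
$\int|\nabla\chi^\eps|^2=\sum_zW(z)\eps^d$ is bounded. The Poincar\'e inequality
in each ball gives $\norm{1-\chi^\eps}_2\le C\eps\norm{\nabla\chi^\eps}_2$.

Let $m_z$ be the mean of $f^\eps$ on $\partial B(z,\eps/3)$. By Green's formula,
\[
  \int\nabla\chi^\eps\cdot\nabla f^\eps=\sum_zW(z)\eps^dm_z.
\]
By the trace and Poincar\'e inequalities, $m_z$ differs from the mean of $f^\eps$
on $Q_z$ by at most $C\eps^{1-d/2}\norm{\nabla f^\eps}_{\RL^2(Q_z)}$. There are
$O(\eps^{-d})$ cubes, so by the Cauchy--Schwarz inequality the sum equals
$\int W^\eps f^\eps+O(\eps)$, where $W^\eps=\sum_zW(z)\one_{Q_z}$. Finally,
$W^\eps\to W\one_D$ in $\RL^2$.
\end{proof}

\begin{prop}\label{prop:conv}
Let $K$ be a finite, possibly empty, union of closed balls disjoint from $D$, and
set $K^\eps=K\cup T^\eps$. Let $V^\eps\ge0$ converge uniformly to a bounded
function $V'$, and set $V=V'+W\one_D$. Let $H^\eps=-\Delta+V^\eps$ on
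$\R^d\setminus K^\eps$ and $H=-\Delta+V$ on $\R^d\setminus K$. For every open set
$U$ the following hold.
\begin{enumerate}
\item Suppose that $f^\eps\rightharpoonup f$ in $\RH^1(U)$, that $f^\eps=0$ on
$K^\eps\cap U$, and that $(-\Delta+V^\eps)f^\eps=g^\eps$ in $U\setminus K^\eps$
with $g^\eps\rightharpoonup g$ in $\RL^2(U)$. Then $(-\Delta+V)f=g$ in
$U\setminus K$.
\item The operators $e^{-tH^\eps_U}$ converge strongly to $e^{-tH_U}$ on
$\RL^2(\R^d)$, locally uniformly in $t>0$.
\item If $U$ is bounded, $\liminf_{\eps\to0}\lambda(H_U^\eps)\ge\lambda(H_U)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $\eta\in\RC_c^\infty(U\setminus K)$ and test the equation with
$\chi^\eps\eta$. By Lemma~\ref{lem:corrector} and Rellich's theorem,
\begin{align*}
  \int\nabla f^\eps\cdot\nabla(\chi^\eps\eta)
  &=\int\chi^\eps\nabla f^\eps\cdot\nabla\eta
   +\int\nabla\chi^\eps\cdot\nabla(\eta f^\eps)
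   -\int f^\eps\nabla\chi^\eps\cdot\nabla\eta\\
  &\longrightarrow\int\nabla f\cdot\nabla\eta+\int_DWf\eta.
\end{align*}
The terms of order zero converge because $\chi^\eps\eta\to\eta$ in $\RL^2$.

For (2), let $g\in\RL^2$. The functions $(H_U^\eps+1)^{-1}g$ are bounded in
$\RH^1_0(U\setminus K)$, and by (1) their only weak limit point is
$(H_U+1)^{-1}g$. They are dominated by $(1-\Delta)^{-1}|g|\in\RL^2$, so Rellich's
theorem gives convergence in $\RL^2(\R^d)$. The resolvents are self-adjoint with
spectra in $[0,1]$, hence continuous functions of them converge strongly. We
apply this to $r\mapsto e^{t(1-1/r)}$, extended by $0$ at $r=0$. When $t$ ranges
over a compact subset of $(0,\infty)$, these functions form a compact subset of
$\RC([0,1])$.

For (3), suppose that $\lambda(H_U^\eps)\to\mu<\infty$ along a sequence. A
subsequence of the normalised first eigenfunctions converges in $\RL^2$ and
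weakly in $\RH_0^1(U\setminus K)$. By (1), $\mu$ is an eigenvalue of $H_U$.
\end{proof}

\subsection{Keeping a positive solution}

\begin{defi}
A \emph{stage of radius} $\rho\ge0$ is a triple $(K,V,\Phi)$ such that
\begin{itemize}
\item $K\subset B_\rho$ is a finite union of disjoint closed balls;
\item $V\ge0$ is bounded, vanishes on $B_\rho$, and is smooth on
$\{|x|\ge\rho\}$;
\item $\Phi\in\RH^1_{\mathrm{loc}}(\R^d)$ vanishes on $K$, and is a positive
solution of $(-\Delta+V)\Phi=\Phi$ in $\R^d\setminus K$.
\end{itemize}
The operator of the stage is $H=-\Delta+V$ on $\R^d\setminus K$. By
\eqref{eq:jacobi}, $\lambda(H)\ge1$.
\end{defi}

\begin{prop}\label{prop:step}
Let $(K,V,\Phi)$ be a stage of radius $\rho$. Let $\rho'>\rho$, and assume that
$V>0$ on $\{|x|\ge\rho'\}$. For small $\eps$ there are stages
$(K^\eps,V^\eps,\Phi^\eps)$ of radius $\rho'$, with operators $H^\eps$ and heat
kernels $p_t^\eps$, such that
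\begin{enumerate}
\item $K^\eps\cap B_\rho=K$ and $V^\eps>0$ on $\{|x|\ge\rho'\}$;
\item $V^\eps=V$ and $\Phi^\eps=\Phi$ outside $B_{\rho'+2}$, and
$\Phi^\eps-\Phi\to0$ in $\RL^2$;
\item for every open $U$, $e^{-tH_U^\eps}\to e^{-tH_U}$ strongly, locally
uniformly in $t>0$;
\item if $0\in B_\rho\setminus K$, then $p_t^\eps(0,\cdot)\to p_t(0,\cdot)$ in
$\RL^2$, locally uniformly in $t>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:corrector} with $D=\{\rho<|x|<\rho'\}$ and $W=V$. Set
$K^\eps=K\cup T^\eps$, $V'=V\one_{\{|x|\ge\rho'\}}$ and $B=B_{\rho'+3}$. Let
$\zeta:\R^d\to[0,1]$ be smooth, equal to $0$ on $B_{\rho'+1}$ and to $1$ outside
$B_{\rho'+2}$.

By \eqref{eq:strict} and Proposition~\ref{prop:conv}(3), there is $\mu>1$ such
that the first Dirichlet eigenvalue of $-\Delta+V'$ on $B\setminus K^\eps$ is at
least $\mu$ for small $\eps$. The problem
\[
  (-\Delta+V')\Psi^\eps=\Psi^\eps\ \text{ in }B\setminus K^\eps,\qquad
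  \Psi^\eps-\zeta\Phi\in\RH_0^1(B\setminus K^\eps)
\]
is therefore uniformly coercive. Its solutions are bounded in $\RH^1(B)$, and
they are positive in $B\setminus K^\eps$ by the maximum principle. By
Proposition~\ref{prop:conv}(1), any weak limit solves the same Dirichlet problem
in $B\setminus K$ as $\Phi$. Since $\lambda(H_B)>1$, it equals $\Phi$. Hence
$\Psi^\eps\to\Phi$ in $\RL^2(B)$. On $\{\rho'<|x|<\rho'+3\}$ both functions solve
one fixed elliptic equation with smooth coefficients, so the convergence there is
in $\RC^2_{\mathrm{loc}}$.

Define
\[
  \Phi^\eps:=(1-\zeta)\Psi^\eps+\zeta\Phi,\qquad
  V^\eps:=\begin{cases}
    1+\Delta\Phi^\eps/\Phi^\eps&\text{if }\rho'+1\le|x|\le\rho'+2,\\
    V'&\text{otherwise}.
  \end{cases}
\]
Then $(-\Delta+V^\eps)\Phi^\eps=\Phi^\eps$ off $K^\eps$, the function $V^\eps$ is
smooth on $\{|x|\ge\rho'\}$, and $V^\eps\to V'$ uniformly. As $V$ has a positive
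minimum on $\{\rho'+1\le|x|\le\rho'+2\}$, so does $V^\eps$ for small $\eps$. We
thus obtain stages satisfying (1) and (2), and (3) is
Proposition~\ref{prop:conv}(2).

For (4), let $g\in\RL^2$. The functions $e^{-tH^\eps}g$ solve the heat equation
in a fixed ball around $0$. By (3) and interior estimates they converge at $0$,
which means that $p_s^\eps(0,\cdot)\rightharpoonup p_s(0,\cdot)$ for each $s>0$.
These kernels are dominated by a Gaussian. They are also bounded in $\RH^1$,
because $p_s^\eps(0,\cdot)=e^{-sH^\eps/2}p^\eps_{s/2}(0,\cdot)$. So they converge
in $\RL^2$. Uniformity in $t$ follows from (3) and the semigroup law.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(K_k,V_k,\Phi_k)$ be stages of radii $\rho_k\nearrow\infty$, with operators
$H_k$ and with $K_{k+1}\cap B_{\rho_k}=K_k$. Then
$\Omega=\R^d\setminus\bigcup_kK_k$ is a perforated space and
$\lambda(\Omega)\ge1$. For bounded $g$, $e^{-tH_k}g\to e^{t\Delta_\Omega}g$
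pointwise in $\Omega$.
\end{lemma}

\begin{proof}
We have $\Omega\cap B_{\rho_k}=B_{\rho_k}\setminus K_k$, and $V_k$ vanishes on
this set. Any $f\in\RC_c^\infty(\Omega)$ is supported there for large $k$, so
$\int|\nabla f|^2\ge\int f^2$. In \eqref{eq:FK}, the two semigroups differ only
through paths that leave $B_{\rho_k}$ before time $t$. The probability of this
event tends to $0$.
\end{proof}

\section{A square function estimate}\label{sec:upper}

In this section $d\ge1$, $\lambda(H)=1$ and $A:=H-1\ge0$. We use the wave
equation method of Cheeger--Gromov--Taylor~\cite{CGT}. It rests on finite
propagation speed: if $\psi$ is supported in a closed ball of radius $r$, then
$\cos(s\sqrt A)\psi$ is supported in the concentric closed ball of radius
$r+|s|$. For a nonnegative self-adjoint operator this is equivalent to the
Davies--Gaffney estimate, see \cite{Sik,CS}. That estimate holds for $A$ because
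its quadratic form satisfies
$\mathfrak a(f,e^{2\xi}f)\ge-\int|\nabla\xi|^2e^{2\xi}f^2$ for bounded Lipschitz
$\xi$.

Let $\gamma(s)=(4\pi)^{-1/2}e^{-s^2/4}$, so that
$e^{-tA}=\int_\R\gamma(s)\cos(s\sqrt{tA})\de s$. For $\psi$ supported in a ball
of radius $r$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:L1}
  \norm{e^{-tA}\psi}_1\le C(r+\sqrt t)^{d/2}\norm\psi_2.
\end{equation}
We improve on this by using the orthogonality between different time scales.

\begin{prop}\label{prop:square}
If $\psi\in\RL^2(\Omega)$ is supported in a unit cube, then
\[
  \sum_{j\ge0}2^{-jd}\sup_{0\le t\le4^{j+1}}\norm{e^{-tA}\psi}_1^2
  \le C\norm\psi_2^2.
\]
\end{prop}

\begin{proof}
Set $F(\eta)=2(1-\cos\eta)/\eta^2$ and
\[
  G(\eta):=\tfrac12\eta F'(\eta)=\frac{\sin\eta}\eta-F(\eta)
  =\int_0^1(2\sigma-1)\cos(\sigma\eta)\de\sigma.
\]
Since $\int_\R\gamma''(s)(1-\cos s\xi)\de s=\xi^2e^{-\xi^2}$, we have
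$e^{-t\xi^2}=\int_0^\infty s^2\gamma''(s)F(s\sqrt t\,\xi)\de s$. Differentiating
in $t$ yields
\begin{equation}\label{eq:repr}
  t\,\partial_te^{-tA}\psi=\int_0^\infty s^2\gamma''(s)\,G(s\sqrt{tA})\psi\de s.
\end{equation}
Let $b(r)=\|G(r\sqrt A)\psi\|_2$. As $|G(\eta)|\le C\min(\eta^2,|\eta|^{-1})$,
the spectral theorem gives
\[
  \int_0^\infty b(r)^2\,\frac{\de r}r\le C\norm\psi_2^2.
\]
By the last expression for $G$, the function $G(r\sqrt A)\psi$ is supported in a
ball of radius $r+\sqrt d$. Its $\RL^1$ norm is thus at most $C(1+r)^{d/2}b(r)$.
For $t\ge1$, \eqref{eq:repr} now gives
\[
  \norm{t\,\partial_te^{-tA}\psi}_1\le Ct^{d/4}\beta(t),\qquad
  \beta(t):=\int_0^\infty s^2|\gamma''(s)|(1+s)^{d/2}\,b(s\sqrt t)\de s.
\]
Let $\beta_i^2=\int_{I_i}\beta(t)^2\de t/t$. By Minkowski's inequality in
$\RL^2(\de t/t)$, we have $\sum_i\beta_i^2\le C\norm\psi_2^2$. We use
\eqref{eq:L1} for $t\le1$ and integrate the derivative from $1$ onwards, to get
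\[
  2^{-jd/2}\sup_{t\le4^{j+1}}\norm{e^{-tA}\psi}_1
  \le C2^{-jd/2}\norm\psi_2+C\sum_{i=0}^j2^{-(j-i)d/2}\beta_i.
\]
Young's inequality for convolutions of sequences finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}(1)]
Let $\psi=e\,p_1(x,\cdot)$. Then $e^tu_H(t,x)=\|e^{-(t-1)A}\psi\|_1$ for $t\ge1$.
Write $\psi=\sum_n\psi_n$ according to a tiling of $\R^d$ by unit cubes. Since
$0\le\psi(y)\le Ce^{-|x-y|^2/4}$, we have $\sum_n\norm{\psi_n}_2\le C$. Apply
Proposition~\ref{prop:square} to each $\psi_n$ and use the triangle inequality in
$\ell^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
Let $v=e^tu_H$. If $V\ge1-r^{-2}$ on $B(x,r)$, then $e^{-t/r^2}v$ is a
nonnegative subsolution of the heat equation in that ball. For $t\ge r^2$, the
parabolic mean value inequality gives
\[
  v(t,x)\le Cr^{-d}\sup_{s\le t}\int_{B(x,r)}v(s,\cdot)
  =Cr^{-d}\sup_{s\le t}\norm{e^{-sA}\one_{B(x,r)}}_1.
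\]
Given $r$, this applies to all $x$ outside some ball $B_R$, and \eqref{eq:L1}
bounds the right-hand side by $Cr^{-d/2}t^{d/4}$. For $x\in B_R$ we use the
radius $1$, which is always admissible. This gives
$v(t,x)\le C\sup_{s\le t}\|e^{-sA}\one_{B_{R+1}}\|_1$, which is $o(t^{d/4})$ by
Proposition~\ref{prop:square}. Hence
$\limsup_{t\to\infty}t^{-d/4}\sup_xv(t,x)\le Cr^{-d/2}$ for every $r$.
\end{proof}

\section{Analytic properties of the model operators}\label{sec:model}

In this section $d\ge1$. As in \cite{DS}, we study a potential through its ground
state. Ours keep a fixed part of their $\RL^2$ mass near the origin, and place a
prescribed part at each larger scale.

\subsection{Ground states}

We first fix a factor that makes the potential vanish near $0$. Let $h$ be the
radial solution of $\Delta h+h=0$ with $h(0)=2$, and let $r_*$ be its first zero.
Let $f$ be smooth and convex, with $f(s)=1$ for $s\le1/2$ and $f(s)=s$ for
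$s\ge3/2$. Set $\omega=f(h)$ in $B_{r_*}$ and $\omega=1$ elsewhere. The function
$\omega\ge1$ is smooth. For $s\ge0$, $f(s)-sf'(s)$ is nonincreasing and
eventually zero. Therefore, in $B_{r_*}$,
\[
  \Delta\omega+\omega=f''(h)|\nabla h|^2+f(h)-hf'(h)\ge0,
\]
with equality on some ball $B_\delta$.

Let $\langle x\rangle$ be a smooth radial function that is constant on $B_{1/2}$,
takes values in $[1/2,1]$ on $B_1$, and equals $|x|$ outside $B_1$. For $j\ge0$
put
\[
  g_j(x)=2^{-j/2}\langle x\rangle^{(1-d)/2}\exp\big(-2^{-j}\langle x\rangle\big),
  \qquad\phi_j(x)=\omega(x)\,g_j(x/L).
\]
Each derivative of $\log g_j$ of positive order is bounded, uniformly in $j$. We
can thus fix $L\ge\max(1,2r_*)$, depending only on $d$, such that
$|\Delta g_j|\le\frac12L^2g_j$ for all $j$. By direct computation, using polar
coordinates for the first inequality,
\begin{equation}\label{eq:phij}
  \int\phi_i\phi_j\le C2^{-|i-j|/2},\qquad
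  \phi_j\ge c\,2^{-jd/2}\ \text{ on }B_{2^{j+1}}.
\end{equation}

A \emph{model} is a function
\[
  \phi=\sum_{j\ge0}\alpha_j\phi_j,\qquad
  \alpha_j\ge0,\quad\alpha_0\ge1,\quad\sum_j\alpha_j^2\le9,
\]
together with $V_\phi:=1+\Delta\phi/\phi$ and $H_\phi:=-\Delta+V_\phi$ on $\R^d$.
The series converges in $\RC^\infty_{\mathrm{loc}}$. The following properties are
read off from the definitions and \eqref{eq:phij}, with constants independent of
the model.
\begin{enumerate}
\item[(M1)] We have $0\le V_\phi\le C$. Moreover $V_\phi=0$ on $B_\delta$, and
$V_\phi\ge1/2$ outside $B_{L/2}$.
\item[(M2)] We have $c\le\phi\le C$ on $\overline{B_L}$, $c\le\norm\phi_2\le C$,
and $|\nabla\phi|\le C\phi$.
\item[(M3)] The function $\phi$ is radial, and $v(r)=r^{(d-1)/2}\phi(r)$ is
decreasing for $r\ge L$.
\end{enumerate}
By \eqref{eq:jacobi} and (M2), $\lambda(H_\phi)=1$ and $\phi$ is the ground state
of $H_\phi$.

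\subsection{Lower bounds for the heat kernel}

The next lemma only involves the exterior of a ball, so it remains available once
the inside has been perforated.

\begin{lemma}\label{lem:barrier}
Let $\phi$ be a model, $R\ge L$ and $T,\kappa>0$. Let $w\ge0$ be continuous on
$\{t\ge T,\ |y|\ge R\}$ and solve $\partial_tw=\Delta w+(1-V_\phi)w$ in the
interior. If $w(t,y)\ge\kappa\phi(y)$ for $|y|=R$ and $t\ge T$, then
\[
  w(t,y)\ge\kappa\erfc(1)\,\phi(y)
  \qquad\text{for } t\ge2T,\ R\le|y|\le\sqrt t.
\]
\end{lemma}

\begin{proof}
Let $r=|y|$ and $E(t,r)=\erfc\big((r-R)/(2\sqrt{t-T})\big)$. Then $0\le E\le1$,
$E_t=E_{rr}$ and $E_r\le0$. By (M3),
\[
  (\partial_t-\Delta+V_\phi-1)(\phi E)
  =\phi\Big(E_t-E_{rr}-\frac{2v'}vE_r\Big)\le0.
\]
Moreover $\phi E\to0$ as $t\searrow T$ for $r>R$, and as $r\to\infty$ uniformly
on bounded time intervals. Since $V_\phi$ is bounded, the maximum principle gives
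$w\ge\kappa\phi E$. In the stated range the argument of $\erfc$ is less than $1$.
\end{proof}

\begin{prop}\label{prop:model}
For every model $\phi$, the heat kernel of $H_\phi$ satisfies
\[
  e^tp_t(x,y)\ge c\,\phi(y)\qquad\text{for } t\ge1,\ |x|\le1,\ |y|\le\sqrt t.
\]
\end{prop}

\begin{proof}
By (M1) and \eqref{eq:FK}, $p_{1/4}\ge c$ on
$\overline{B_L}\times\overline{B_L}$. For $x,y\in\overline{B_L}$ and $t\ge1/2$,
the semigroup law, the spectral theorem and (M2) give
\[
  e^tp_t(x,y)\ge c\,\big(e^{-(t-1/2)(H_\phi-1)}\one_{B_1},\one_{B_1}\big)
  \ge c\,\frac{(\phi,\one_{B_1})^2}{\norm\phi_2^2}\ge c\,\phi(y).
\]
For $|y|\ge L$, apply Lemma~\ref{lem:barrier} with $R=L$ and $T=1/2$.
\end{proof}

\section{The perforation limit}\label{sec:limit}

\subsection{Proof of Theorem~\ref{thm:main}}

The upper bound in \eqref{eq:main} follows from \eqref{eq:vogt} by duality and
interpolation, once we know that the bottom of the spectrum is $1$. For the lower
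bound we place one model for each time scale $I_j$, far from all the others.

\smallskip\noindent\emph{Step 1: a sufficient condition.}
We look for disjoint balls $U_j=B(x_j,R_j)$, with $R_j\ge\max(L,2^j)$, and an
operator $H$ with $\lambda(H)\ge1$, such that
\begin{equation}\label{eq:wells}
  e^t\big(e^{-tH_{U_j}}\one_{B(x_j,1)},\one_{B(x_j,2^j)}\big)>c_0\,2^{jd/2}
  \qquad\text{for all } j\ge0,\ t\in I_j,
\end{equation}
where $c_0=c_0(d)>0$. This suffices. Indeed, by domain monotonicity and
H\"older's inequality, for $1\le p\le2$ and $t\in I_j$,
\[
  e^t\norm{e^{-tH}}_{p\to p}\ge c\,2^{jd/2}\,2^{-jd(1-1/p)}
  \ge c\,t^{\frac d2\left(\frac1p-\frac12\right)}.
\]
The case $p=2$ forces $\lambda(H)=1$. The case $p>2$ follows by duality. For
$t\le1$ we use $\|e^{-tH}\|_{p\to p}\ge\|e^{-tH}\|_{2\to2}=e^{-t}$.

\smallskip\noindent\emph{Step 2: the potential.}
Consider the models $\phi^{(j)}=\phi_0+\phi_j$. By Proposition~\ref{prop:model}
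and \eqref{eq:phij}, there is $c_0>0$ such that
\[
  e^t\big(e^{-tH_{\phi^{(j)}}}\one_{B_1},\one_{B_{2^j}}\big)\ge4c_0\,2^{jd/2}
  \qquad\text{for } t\in I_j.
\]
By \eqref{eq:FK}, we can fix $R_j$ so large that this holds with $3c_0$ in place
of $4c_0$ for the Dirichlet restriction to $B_{R_j}$.

Let $\delta_j>0$ and write $f_j=\phi^{(j)}(\cdot-x_j)$. Each $\phi^{(j)}$ is
positive and tends to $0$ at infinity. We can therefore choose the points $x_j$
successively so that the balls $U_j$ are disjoint and
\[
  f_i\le2^{-i-1}\delta_jf_j\quad\text{on }U_j,\qquad\text{for all } i\ne j.
\]
The series $\Phi=\sum_if_i$ converges on $U_0$. It then converges in
$\RC^\infty_{\mathrm{loc}}(\R^d)$, because the derivatives of $\log f_i$ are
bounded uniformly in $i$. The potential
\[
  V:=1+\frac{\Delta\Phi}\Phi=\sum_i\frac{f_i}\Phi\,V_{\phi^{(i)}}(\cdot-x_i)
\]
is smooth, and by (M1) it is bounded and everywhere positive. On $U_j$ it differs
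from $V_{\phi^{(j)}}(\cdot-x_j)$ by at most $C\delta_j$. We take $\delta_j$ with
$C\delta_j\le4^{-j-1}$. By \eqref{eq:FK}, this change of potential costs at most
a factor $e<3$ for $t\in I_j$. So $H=-\Delta+V$ satisfies \eqref{eq:wells}, and
$\lambda(H)\ge1$ by \eqref{eq:jacobi}. This proves the statement about
potentials.

\smallskip\noindent\emph{Step 3: the domain.}
Let $d\ge2$. The triple $(\varnothing,V,\Phi)$ is a stage of radius $0$. Suppose
that we have a stage of radius $k$ which satisfies \eqref{eq:wells} and whose
potential is positive on $\{|x|\ge k\}$. Apply Proposition~\ref{prop:step} with
$\rho'=k+1$. Only finitely many of the balls $U_j$ meet $B_{k+3}$, and for the
others the operator $H_{U_j}$ is unchanged. For each of those finitely many $j$,
\eqref{eq:wells} is a strict inequality on a compact time interval. By
Proposition~\ref{prop:step}(3), it persists for small $\eps$. This gives a stage
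of radius $k+1$ with the same properties.

Let $\Omega$ be the perforated space given by Lemma~\ref{lem:limit}, so that
$\lambda(\Omega)\ge1$. When $U_j\subset B_k$, the restriction to $U_j$ of the
operator of the $k$th stage is $-\Delta_{\Omega\cap U_j}$. Thus $-\Delta_\Omega$
satisfies \eqref{eq:wells}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
We have $\EE_x[e^{s\tau_\Omega}]=1+s\int_0^\infty e^{st}u_\Omega(t,x)\de t$, so
the upper bound follows from \eqref{eq:vogt}. For the lower bound, choose $j$
with $(1-s)^{-1}\in I_j$. Integrate over $x\in B(x_j,1)$, restrict the time
integral to $I_j$, and use \eqref{eq:wells}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:point}(2)}

All time scales are now observed from the same point, so each perforation has to
be controlled uniformly for $t\in[1,\infty)$.

Let $\phi$ be the model with $\alpha_j=a_j+2^{-j/4}$, and set
$M(t)=\int_{B_{\sqrt t}}\phi$. By \eqref{eq:phij},
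\begin{equation}\label{eq:M}
  M(t)\ge c\,\alpha_j\,t^{d/4}\qquad\text{for } t\in I_j.
\end{equation}
In particular $M(t)\to\infty$. Let $\kappa_*,c_*>0$. We say that a stage
$(K,V,\Phi)$ of radius $\rho$, with heat kernel $p_t$, is \emph{good} if
\begin{enumerate}
\item[(G1)] $0\in B_\rho\setminus K$, $V>0$ on $\{|x|\ge\max(\rho,L)\}$, and
$\Phi=\phi$, $V=V_\phi$ outside $B_{\rho+2}$;
\item[(G2)] $\kappa:=\Phi(0)/\norm\Phi_2^2>\kappa_*$;
\item[(G3)] $\displaystyle\inf_{t\ge1}\frac1{M(t)}\int_{B_{\sqrt t}}
e^tp_t(0,y)\de y>c_*$.
\end{enumerate}
By (M1), (M2) and Proposition~\ref{prop:model}, we can fix $\kappa_*$ and $c_*$,
depending only on $d$, so that $(\varnothing,V_\phi,\phi)$ is a good stage of
radius $\delta$ and
\begin{equation}\label{eq:cstar}
  c_*<\tfrac12\kappa_*\erfc(1).
\end{equation}

\begin{lemma}\label{lem:good}
Let $(K,V,\Phi)$ be a good stage of radius $\rho$ and let $\rho'>\max(\rho,L)$.
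For small $\eps$, the stages given by Proposition~\ref{prop:step} are good.
\end{lemma}

\begin{proof}
Property (G1) is clear. Let $A=H-1$ and $w(t)=e^tp_t(0,\cdot)$, and mark the
corresponding objects for the new stages with a superscript $\eps$. By (G1) and
(M2), $\Phi\in\RH_0^1(\R^d\setminus K)$. It is a positive eigenfunction on a
connected set, so it spans the kernel of $A$. Moreover $(w(t),\Phi)=\Phi(0)$. The
same is true with superscripts. Parts (2) and (4) of Proposition~\ref{prop:step}
then give $\kappa^\eps\to\kappa$, whence (G2).

We turn to (G3). Set $z(t)=w(t)-\kappa\Phi$ and
$z^\eps(t)=w^\eps(t)-\kappa^\eps\Phi^\eps$. Since $z(t)=e^{-(t-1)A}z(1)$ and
$z(1)$ is orthogonal to the kernel of $A$, we have $\norm{z(t)}_2\to0$ as
$t\to\infty$. Since $A^\eps\ge0$, the norm $\norm{z^\eps(t)}_2$ is nonincreasing
in $t$.

Let $R=\rho'+3$. On $\{R-1<|y|<R+1\}$ the function $z^\eps$ solves
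$\partial_tz^\eps=\Delta z^\eps+(1-V_\phi)z^\eps$, an equation that does not
depend on $\eps$. By interior parabolic estimates there is $\Lambda$, independent
of $\eps$ and $T$, such that
\[
  |z^\eps(t,y)|\le\Lambda\,\norm{z^\eps(T-1)}_2\,\phi(y)
  \qquad\text{for } |y|=R,\ t\ge T\ge2.
\]
Fix $T$ with $\Lambda\norm{z(T-1)}_2<\kappa-\kappa_*$. As $\eps\to0$, we have
$z^\eps(T-1)\to z(T-1)$ in $\RL^2$ and $\kappa^\eps\to\kappa$. Hence, for small
$\eps$,
\[
  w^\eps(t,y)\ge\kappa_*\phi(y)\qquad\text{for } |y|=R\text{ and all } t\ge T.
\]
Choose $T'\ge2T$ such that $M(T')\ge2M(R^2)$. For $t\ge T'$,
Lemma~\ref{lem:barrier} gives
\[
  \int_{B_{\sqrt t}}w^\eps(t)\ge\kappa_*\erfc(1)\big(M(t)-M(R^2)\big)
  \ge\tfrac12\kappa_*\erfc(1)\,M(t).
\]
By \eqref{eq:cstar}, this is the required bound on $[T',\infty)$. The time $T'$
does not depend on $\eps$, and $w^\eps\to w$ in $\RL^2$ uniformly on $[1,T']$. So
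the strict inequality (G3) persists on that interval as well.
\end{proof}

Iterating Lemma~\ref{lem:good} produces good stages whose radii tend to infinity.
Lemma~\ref{lem:limit}, applied with $g=\one_{B_{\sqrt t}}$, gives a perforated
space $\Omega\ni0$ with $\lambda(\Omega)\ge1$ and
\[
  e^tu_\Omega(t,0)\ge c_*M(t)\qquad\text{for all } t\ge1.
\]
Together with \eqref{eq:M}, this is the desired bound. If we had
$\lambda(\Omega)>1$, then \eqref{eq:vogt} and a dilation would give
$e^tu_\Omega(t,0)\to0$. Therefore $\lambda(\Omega)=1$.\qed

\section{Survival probabilities in large dimension}\label{sec:dim}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The upper bound is \eqref{eq:vogt2}. For the lower bound, let $d\ge3$ and
consider $H=-\Delta+V$ on $\R^d$ with
\[
  V(x)=\Big(1-\frac{(d-2)^2}{4|x|^2}\Big)_+.
\]
Hardy's inequality gives $\lambda(H)\ge1$.

We first check that
\begin{equation}\label{eq:transfer}
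  S_d(t)\ge u_H(t,0).
\end{equation}
Apply Proposition~\ref{prop:conv} with $D=U=B_R$, $W=V$, $K=\varnothing$ and
$V^\eps=0$. By part (3) and \eqref{eq:strict}, the sets
$\Omega^\eps=B_R\setminus T^\eps$ satisfy $\lambda(\Omega^\eps)>1$ for small
$\eps$. Dilating them until the bottom of the spectrum is $1$ only increases the
largest survival probability at time $t$. By part (2),
\[
  S_d(t)\ge\liminf_{\eps\to0}\big\|e^{t\Delta_{\Omega^\eps}}\one_{B_R}\big\|_\infty
  \ge\big\|e^{-tH_{B_R}}\one_{B_R}\big\|_\infty\ge u_{H_{B_R}}(t,0).
\]
Letting $R\to\infty$ proves \eqref{eq:transfer}.

We now bound $u_H(\theta d,0)$ from below by a change of measure. Put
\[
  k=4(1-y^2),\qquad\sigma_0=y^2\theta=\frac1{4(1+y)},
\]
and define
\[
  r(\sigma)=\begin{cases}
    \sqrt{2\sigma-k\sigma^2}&\text{if }0\le\sigma\le\sigma_0,\\
    \frac12+2y(\sigma-\sigma_0)&\text{if }\sigma_0\le\sigma\le\theta.
  \end{cases}
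\]
Note that $k\sigma_0=1-y$. The function $r$ is continuous and increasing, with
$r(\sigma_0)=1/2$ and $r(\theta)=1/(2y)$. The function $q=(r'-1/r)/r$ is bounded,
since it equals $-k/(2-k\sigma)$ on $(0,\sigma_0)$.

Let $\mathbb Q$ be the law, on the time interval $[0,\theta d]$, of the solution
of
\[
  \mathrm dX_s=d^{-1}q(s/d)\,X_s\de s+\sqrt2\de\mathsf B_s,\qquad X_0=0,
\]
where $\mathsf B$ is a standard Brownian motion in $\R^d$. We have
$(r^2)'=2qr^2+2$. Under $\mathbb Q$, the vector $X_{\sigma d}$ is therefore a
centred Gaussian with covariance $d\,r(\sigma)^2\,\mathrm{Id}$. By Girsanov's
theorem, the relative entropy of $\mathbb Q$ with respect to $\PP_0$ is
\[
  \frac14\int_0^{\theta d}d^{-2}q(s/d)^2\,\EE_{\mathbb Q}|X_s|^2\de s
  =\frac d4\int_0^\theta\Big(r'-\frac1r\Big)^2\de\sigma.
\]
Jensen's inequality in \eqref{eq:FK} gives
\[
  -\frac1d\log u_H(\theta d,0)
  \le\int_0^\theta\Big[\frac14\Big(r'-\frac1r\Big)^2
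  +\EE_{\mathbb Q}V(X_{\sigma d})\Big]\de\sigma.
\]
As $d\to\infty$, $|X_{\sigma d}|/d\to r(\sigma)$ in probability, by the law of
large numbers. Since $0\le V\le1$, the right-hand side converges to
\[
  \int_0^\theta\Big[\frac14\Big(r'-\frac1r\Big)^2
  +\Big(1-\frac1{4r^2}\Big)_+\Big]\de\sigma.
\]
On $[0,\sigma_0]$ we have $r\le1/2$, and this interval contributes
\[
  \frac14\int_0^{\sigma_0}\frac{k^2\sigma}{2-k\sigma}\de\sigma
  =-\frac{1-y}4-\frac12\log\frac{1+y}2.
\]
On $[\sigma_0,\theta]$ the integrand is $1+y^2-r'/(2r)$. As
$\theta-\sigma_0=(1-y^2)\theta$ and $y^2(\theta-\sigma_0)=(1-y)/4$, this interval
contributes
\[
  (1-y^2)\theta+\frac{1-y}4+\frac12\log y.
\]
The two contributions add up to $(1-y^2)\theta-\frac12\log\frac{1+y}{2y}$. In
view of \eqref{eq:transfer}, this is the required lower bound.
\end{proof}

\end{document}
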